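\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\norm[1]{\left\lVert#1\right\rVert_{\mathbb{TV}}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mix}{\mathfrak{a}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[The product condition for L\'evy driven OU processes]{Cut-off and the product condition for L\'evy driven Ornstein-Uhlenbeck processes in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cut-off phenomenon, product condition, Ornstein-Uhlenbeck processes, stable processes, strong mixing.}
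\subjclass[2020]{60G51, 60G52, 60J25, 60E07, 37A25}

\begin{document}

\begin{abstract}
We prove that Peres' product condition implies total variation cut-off for Ornstein-Uhlenbeck processes driven by stable noise, and more generally by L\'evy noise with two-sided weak scaling. The dimension, the drift matrix, the spectral measure and the starting point are arbitrary, and the window is at most a constant multiple of the relaxation time. In fact, the relaxation time can be replaced by the strong mixing time of the stationary process, so the result also applies to heavy-tailed systems with no spectral gap. We also show that the product condition does not imply cut-off for general L\'evy noise, even when the drift matrix is scalar and the transition densities are smooth. For general noise, the distance to equilibrium still drops within a few relaxation times from one to its infimum over all starting points. The positive results hold in every separable Banach space.
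\end{abstract}
\maketitle

\section{Introduction}
A family of Markov processes has \emph{cut-off} when its distance to equilibrium falls from almost one to almost zero during a period which is negligible compared with the mixing time; see Aldous and Diaconis \cite{AD} and the monograph \cite{LP}. Most proofs of cut-off proceed by computing the mixing time. In 2004, Peres proposed a criterion which avoids this computation: cut-off should occur whenever the relaxation time is negligible compared with the mixing time. This is the \emph{product condition}. It is not sufficient in general (see Section 6 of Chen and Saloff-Coste \cite{CSC}), and a central problem of the subject is to find the classes of processes for which it is. Known classes include birth and death chains \cite{DLP}, random walks on trees \cite{BaHePe}, non-negatively curved diffusions \cite{Sal} and sparse random walks on abelian groups \cite{BHS}.

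Here we study this problem for the solutions of
\begin{equation}\label{sde}
\ud X_t=-QX_t\,\ud t+\ud \xi_t,\qquad X_0=x\in\R^d,
\end{equation}
where the eigenvalues of $Q$ have positive real parts and $\xi$ is a L\'evy process. Following Barrera and Pardo \cite{BP}, we call them OUL processes. After the works of Lachaud \cite{La} and of Barrera and Jara \cite{BJ} on Brownian noise, Barrera and Pardo proved cut-off for \eqref{sde} when $d$, $Q$ and $x\ne0$ are fixed and the noise is multiplied by $\sqrt\epsilon\to0$. They assume a smoothness condition, called {\bf (H)}, and they also treat two one-dimensional processes built from many coordinates: a superposition, and an average with stable noise. The small noise theory was later extended to non-linear drifts with layered stable noise \cite{BHP1} and, in Wasserstein distance, to the heat and wave equations \cite{BHP2}.

In the small noise regime, the random part of the solution has reached equilibrium long before the cut-off time, and the transition is caused by the decay of $e^{-tQ}x$. When the dimension grows, this is no longer so. The random part may be the last to equilibrate, and one has to compare two high-dimensional infinitely divisible laws whose densities are unknown.

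The closest general criteria are due to Salez \cite{Sal} and to Pedrotti and Salez \cite{PS}. The first relies on the chain rule, and thus excludes jumps. The second allows jumps, but replaces the spectral gap by a Poincar\'e constant for the laws of $X_t$ out of equilibrium. This constant is at most the spectral gap, and at least the Bakry-\'Emery curvature. It handles, for instance, stable noise with a scalar matrix $Q$. However, as we shall see, an arbitrarily weak mean-field interaction between particles with stable noise makes the spectral gap equal to zero.

Our main result needs no assumption on $Q$ besides stability. Let $d_x(t)$ be the total variation distance between the law of $X_t$ and the invariant distribution, and let $\mix(s)$ be the strong mixing coefficient of the \emph{stationary} process. We prove that, for every stable noise in every dimension,
\begin{equation}\label{headline}
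\big(1-d_x(t)\big)\,d_x(t+2s)\le 1152\,\mix(s)\qquad\textrm{for all }x\in\R^d\textrm{ and }s,t\ge0.
\end{equation}
So a process which has started to mix finishes within the time that the stationary process needs to decorrelate. In particular, Peres' criterion is valid for this class. The same holds, with another constant, for all noises with a two-sided scaling property.

Some assumption on the noise is needed. We construct OUL processes with scalar $Q$, smooth densities, spectral gap at least $1/8$ and diverging mixing time, which have no cut-off. We also prove a version of \eqref{headline} for completely arbitrary L\'evy noise. It yields the window cut-off of \cite{BP} from ergodicity alone, in finite or infinite dimension.

\section{Preliminaries and main results}

\subsection{Cut-off phenomenon}
For a finite signed measure $\pi$ with total mass zero, we write $\norm{\pi}=\sup_F|\pi(F)|$. Let $(P_t)$ be a Markov semigroup with invariant distribution $\mu$. For $\eta\in(0,1)$, we put
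\[
d_x(t):=\norm{P_t(x,\cdot)-\mu},\qquad t_x(\eta):=\inf\{t\ge0: d_x(t)\le\eta\}.
\]
The function $d_x$ is non-increasing.

\begin{definition}
Consider a sequence of processes, each with its own state space and starting point, and let $d^{(n)}$ be their distances to equilibrium. Let $t_n\to\infty$. The sequence has
\begin{itemize}
\item[i)] \emph{cut-off} at $(t_n)$ if $d^{(n)}(ct_n)$ tends to $1$ for $0<c<1$ and to $0$ for $c>1$;
\item[ii)] \emph{window cut-off} at $(t_n,w_n)$ if $0<w_n=o(t_n)$ and
\[
\lim_{c\to\infty}\liminf_{n\to\infty}d^{(n)}(t_n-cw_n)=1,\qquad
\lim_{c\to\infty}\limsup_{n\to\infty}d^{(n)}(t_n+cw_n)=0.
\]
\end{itemize}
\end{definition}

The \emph{maximal correlation} $\rho(U,V)$ of two random variables is the supremum of $\Cov(f(U),g(V))$ over all $f,g$ such that $f(U)$ and $g(V)$ have variance at most one. If $X$ is the stationary process, we set
\[
\rho(s):=\rho(X_0,X_s),\qquad \trel:=\inf\{s>0:\rho(s)\le e^{-1}\}.
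\]
Thus $\rho(s)$ is the norm of $P_s$ on the centred functions of $L^2(\mu)$, and $\trel$ is the \emph{relaxation time}. A sequence of processes satisfies the \emph{product condition} if $\trel=o(t_x(1/2))$. Rosenblatt's \emph{strong mixing coefficient} is
\[
\mix(s):=\sup\big\{|\Cov(f(X_0),g(X_s))| : 0\le f,g\le 1\big\}.
\]
Both $\rho$ and $\mix$ are non-increasing, and $\rho$ is submultiplicative. Hence, for $\tau>\trel$,
\begin{equation}\label{arho}
\mix(s)\le\tfrac14\rho(s)\le\tfrac14e^{1-s/\tau}.
\qquad\textrm{Also,}\qquad \mix(s)\le\int d_x(s)\,\mu(\ud x).
\end{equation}
In particular, $\mix(s)\to0$ for every process which is ergodic in total variation, whether or not $\trel$ is finite.

\subsection{The Ornstein-Uhlenbeck process and its invariant distribution}
Let $\Sigma$ and $\nu$ be the Gaussian covariance matrix and the L\'evy measure of $\xi$. We always assume that $\int_{|y|>1}\ln|y|\,\nu(\ud y)<\infty$. We write $L_\#\pi$ for the image of a measure $\pi$ under a linear map $L$. Put $A_t=e^{-tQ}$, and let $\mu_t$ be the law of $\int_0^tA_u\,\ud\xi_u$. By Theorems 3.1 and 4.1 of Sato and Yamazato \cite{SY}, $\mu_t$ converges weakly to the invariant distribution $\mu=\mu_\infty$, and
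\begin{equation}\label{mehler}
P_t(x,\cdot)=\delta_{A_tx}*\mu_t,\qquad \mu_{t+s}=\mu_s*(A_s)_\#\mu_t,\qquad \mu=\mu_t*(A_t)_\#\mu .
\end{equation}
For $0\le t\le\infty$, the law $\mu_t$ is infinitely divisible, with Gaussian covariance matrix and L\'evy measure
\begin{equation}\label{triplet}
\int_0^tA_u\Sigma A_u^T\,\ud u\qquad\textrm{and}\qquad\int_0^t(A_u)_\#\nu\,\ud u .
\end{equation}

The \emph{spectral gap} $\lambda$ is the largest constant such that, for all $f\in\mathcal C_b^2$,
\[
\lambda\Var_\mu(f)\le\frac12\int\Big(\langle\nabla f(x),\Sigma\nabla f(x)\rangle+\int\big(f(x+y)-f(x)\big)^2\nu(\ud y)\Big)\mu(\ud x).
\]
As usual, this inequality gives $\rho(s)\le e^{-\lambda s}$, so that $\trel\le1/\lambda$. The product condition is often stated in the stronger form $\lambda\, t_x(1/2)\to\infty$. Our positive results use only $\mix$, while our counterexample satisfies this stronger form.

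\subsection{Main results}
Let $M\ge3$ be an integer. Our scaling hypothesis reads as follows.

\medskip
\noindent{\bf (S)} \emph{There is an invertible matrix $B$, commuting with $Q$, such that}
\[
3\,B_\#\nu\le\nu\le M\,B_\#\nu\qquad\textit{and}\qquad 3\,B\Sigma B^T\le\Sigma\le M\,B\Sigma B^T .
\]

\noindent The last two inequalities are between quadratic forms. When $B$ is a scalar matrix, {\bf (S)} is a condition on the noise alone. Every $\alpha$-stable process with $\alpha\in(0,2]$ satisfies it with $B=3^{-1/\alpha}I$ and $M=3$. The noise may be asymmetric or degenerate.

\begin{theorem}\label{main}
Assume {\bf (S)}. Then, for all $x\in\R^d$ and $s,t\ge0$,
\begin{equation}\label{mainineq}
\big(1-d_x(t)\big)\,d_x(t+2s)\le128M^2\,\mix(s).
\end{equation}
Consequently, for every $\eta\in(0,1/2)$,
\begin{equation}\label{window}
t_x(\eta)\le t_x(1-\eta)+4\,\trel\ln(10M/\eta).
\end{equation}
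\end{theorem}

The order $\trel\ln(1/\eta)$ cannot be improved: it is attained with one-dimensional Brownian noise as $|x|\to\infty$. Note that \eqref{mainineq} implies the same inequality for the supremum of $d_x$ over any set of starting points.

\begin{corollary}\label{product}
Consider a sequence of OUL processes satisfying {\bf (S)} with a common $M$. Their dimensions, matrices, noises and starting points $x_n$ are otherwise arbitrary. Let $\mix_n$ be their strong mixing coefficients, and suppose that the times $t_n:=t_{x_n}(1/2)$ are finite and tend to infinity.
\begin{itemize}
\item[i)] If $\mix_n(ct_n)\to0$ for every $c>0$, there is cut-off at $(t_n)$. In particular, the product condition implies cut-off.
\item[ii)] If $0<w_n=o(t_n)$ and $\lim_{c\to\infty}\limsup_{n}\mix_n(cw_n)=0$, there is window cut-off at $(t_n,w_n)$.
\end{itemize}
\end{corollary}

Next we drop {\bf (S)}. Let $d_*(t):=\inf_yd_y(t)$ be the distance to equilibrium from the best starting point.

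\begin{theorem}\label{general}
For every OUL process, all $x\in\R^d$ and all $s,t\ge0$,
\begin{equation}\label{generalineq}
\big(1-d_x(t)\big)\big(d_x(t+2s)-d_*(t)\big)\le4\,\mix(s).
\end{equation}
\end{theorem}

Thus, under the product condition, the only possible obstruction to cut-off is a slow decay of the single function $d_*$. This obstruction does occur.

\begin{theorem}\label{counter}
For each integer $N\ge2$ there is an OUL process, in a dimension depending on $N$, with the following properties.
\begin{itemize}
\item[i)] The matrix $Q$ is scalar. The noise is the sum of a non-degenerate Brownian motion and an independent symmetric compound Poisson process.
\item[ii)] The spectral gap is at least $1/8$.
\item[iii)] The distance to equilibrium from the origin satisfies
\[
\lim_{N\to\infty}d^{(N)}_0(cN)=e^{-c}\qquad\textrm{for every }c>0.
\]
\end{itemize}
Hence the product condition holds and there is no cut-off.
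\end{theorem}

Because of their Brownian component, these processes have smooth transition densities and satisfy hypothesis {\bf (H)} (see Section 4 of \cite{BP}). The example also shows that the non-equilibrium Poincar\'e constant of \cite{PS} cannot be replaced by the spectral gap, even for linear equations in Euclidean space.

We now describe the method. The law $P=P_t(x,\cdot)$ is a convolution factor of $\mu$, say $\mu=P*T$. As in \cite{BP}, we introduce an auxiliary metric which involves only the invariant distribution. There, $\mu$ is compared with one of its translates. Here we compare $\mu$ with $\mu*T$, so that the missing noise is taken into account as well. Two applications of the strong mixing property show that this metric falls abruptly, whatever the noise. This step starts from the common part of $P$ and $\mu$, a device also used in \cite{PS}.

It remains to pass from $P*T\approx P*T*T$ to $P\approx P*T$. Such a cancellation is false on a compact group, where $T$ could be the Haar measure. The proof of Theorem \ref{counter} exploits the fact that high-dimensional Euclidean spaces can imitate this behaviour. Under {\bf (S)}, we obtain the cancellation from a quadratic recursion across scales. Its algebraic form is borrowed from the treatment of approximate idempotents in Banach algebras; compare the results of Esterle \cite{Es} on distances between elements of a semigroup.

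Section \ref{further} contains the infinite-dimensional results and an application to interacting particles. Examples for {\bf (S)} are given in Section \ref{scaling}, and the proofs in Section \ref{proofs}. The Appendix gathers some facts on maximal correlations.

\section{Further results}\label{further}

\subsection{Infinite-dimensional processes}\label{banach}
Let $E$ be a separable Banach space, and let time run over $[0,\infty)$ or over the non-negative integers. Suppose that a semigroup $(A_t)$ of bounded operators and probability measures $\mu_t,\mu$ on $E$ satisfy \eqref{mehler}. Then $(P_t)$ is called a generalised Mehler semigroup. This setting contains linear stochastic partial differential equations with L\'evy noise, possibly cylindrical, as well as autoregressive sequences.

For probability measures, we write $\pi\preceq\pi'$ if $\pi'=\pi*\pi''$ for some probability measure $\pi''$. The counterpart of {\bf (S)} is the following.

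\medskip
\noindent{\bf (S$'$)} \emph{There is a bounded operator $B$, commuting with every $A_t$, such that}
\[
(B_\#\mu_t)^{*2}\preceq\mu_t\quad\textit{for all }t,\qquad (B_\#\mu)^{*3}\preceq\mu\preceq(B_\#\mu)^{*M}.
\]

\noindent It holds with $M=3$ whenever the laws $\mu_t$ and $\mu$ are $\alpha$-stable.

\begin{theorem}\label{infinite}
Inequality \eqref{generalineq} holds for every generalised Mehler semigroup, and \eqref{mainineq} holds under {\bf (S$'$)}. Moreover:
\begin{itemize}
\item[i)] Assume {\bf (S$'$)} and $\mix(s)\to0$. For each $x\in E$, either $P_t(x,\cdot)$ is singular with respect to $\mu$ for all $t$, or it converges to $\mu$ in total variation.
\item[ii)] Assume only that $d_x(t)\to0$ for every $x\in E$, and let $A_tx_0\ne0$ for all $t$. Start the process from $x_0$ and multiply its noise by $\sqrt\epsilon$. Then, as $\epsilon\to0$, there is window cut-off with $w_\epsilon=1$.
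\end{itemize}
\end{theorem}

Part ii) requires neither {\bf (H)} nor an asymptotic expansion of $A_tx_0$. On the other hand, unlike the main theorem of \cite{BP}, it does not identify the cut-off time or a profile.

\subsection{Particles interacting through their average}
Let $\gamma,\theta>0$, $\alpha\in(0,2)$ and $n\ge2$. We consider the system
\begin{equation}\label{mf}
\ud X^i_t=-\gamma X^i_t\,\ud t-\theta\big(X^i_t-\bar X_t\big)\ud t+\ud\xi^i_t,\qquad \bar X_t=\frac1n\sum_{j=1}^nX^j_t,
\end{equation}
where $\xi=(\xi^1,\dots,\xi^n)$ is a symmetric $\alpha$-stable process. When the $\xi^i$ are independent copies of one process, $\bar X$ is an average process of the kind studied in \cite{BP}. The next result concerns the whole configuration.

\begin{theorem}\label{meanfield}
There are constants $c,C>0$, depending only on $\alpha,\gamma,\theta$, such that the following holds for the system \eqref{mf}.
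\begin{itemize}
\item[i)] Whatever the dependence between the $\xi^i$, we have $\mix(s)\le Ce^{-cs}$, and
\[
t_x(\eta)\le t_x(1-\eta)+C\ln(1/\eta)\qquad\textrm{for all }x\in\R^n,\ \eta\in(0,1/2).
\]
\item[ii)] Suppose that the $\xi^i$ are independent, identically distributed and non-zero. Then $\rho(t)=1$ for all $t$, so the spectral gap is zero. Nevertheless, from every sequence of starting points there is window cut-off as $n\to\infty$, with $w_n=1$ and $t_n\ge\frac{\ln n}{2\alpha(\gamma+\theta)}-C$.
\end{itemize}
\end{theorem}

In case ii) the Poincar\'e constant of \cite{PS} vanishes, so the criterion of that paper gives no information.

\section{Scaling}\label{scaling}
We list some noises satisfying {\bf (S)} with $B=bI$, and hence for every $Q$. The linear drift of $\xi$ plays no role.

{\bf 1.} If $\xi$ is $\alpha$-stable with $\alpha<2$, then $(bI)_\#\nu=b^\alpha\nu$, whatever the spectral measure. If $\xi$ is Gaussian, then $B\Sigma B^T=b^2\Sigma$. In both cases $b=3^{-1/\alpha}$ and $M=3$ work, which gives \eqref{headline}.

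{\bf 2.} If $\xi$ is a sum of independent stable processes with indices in $[\alpha_0,2]$, we may take $b=3^{-1/\alpha_0}$ and $M=\lceil3^{2/\alpha_0}\rceil$. This includes independent coordinates with different indices, and Brownian motion plus stable noise.

{\bf 3.} Let $\Sigma=0$ and
\[
\nu(F)=\int_{\mathbb S^{d-1}}\varsigma(\ud u)\int_0^\infty\mathbf 1_F(ru)\,k(u,r)\frac{\ud r}r,
\]
where $\varsigma$ is a finite measure. Suppose that, for some $K\ge1$ and $0<\alpha_1\le\alpha_2<\infty$,
\[
K^{-1}v^{\alpha_1}\le\frac{k(u,r)}{k(u,vr)}\le Kv^{\alpha_2}\qquad\textrm{for all }u,\ r>0,\ v\ge1 .
\]
The measure $(bI)_\#\nu$ corresponds to the function $k(u,r/b)$. So {\bf (S)} holds with $b=(3K)^{-1/\alpha_1}$ and $M=\lceil Kb^{-\alpha_2}\rceil$. An example is the layered stable profile $k(u,r)=r^{-\alpha_1}\wedge r^{-\alpha_2}$ with $\alpha_1<2$, which has finite variance if $\alpha_2>2$.

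{\bf 4.} For fixed $b$ and $M$, the class is closed under independent sums and linear images. It therefore contains $L\zeta$, for any rectangular matrix $L$ and any vector $\zeta$ of independent copies of one of the above processes.

Exponentially tempered stable noise violates the inequality $\nu\le M(bI)_\#\nu$ when $b<1$. Theorem \ref{general} applies to it, but we do not know whether the product condition implies cut-off for such noise and arbitrary $Q$.

\section{Proofs}\label{proofs}

\subsection{Preliminaries}
We first check that {\bf (S)} implies {\bf (S$'$)}. As $B$ commutes with $A_u$, the inequalities in {\bf (S)} pass to the characteristics \eqref{triplet}, for all $t\le\infty$. If the Gaussian covariance and the L\'evy measure of an infinitely divisible law $\pi$ are dominated by those of another one $\pi'$, then $\pi\preceq\pi'$ by the L\'evy-Khintchine formula. This gives {\bf (S$'$)}. Until the end of Subsection \ref{proofmain}, we may thus work in the setting of Subsection \ref{banach}.

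Let $\|\pi\|_1=|\pi|(E)$ be the variation norm of a finite signed measure. It equals $2\norm{\pi}$ when $\pi(E)=0$. It is submultiplicative under convolution, and it does not increase under measurable maps or Markov kernels. It is also lower semicontinuous for weak convergence, being the supremum of $\int f\,\ud\pi$ over continuous $f$ with $|f|\le1$.

We define the probability measure $T^x_t$ and the auxiliary metric $D_x$ by
\[
T^x_t:=(A_t)_\#(\mu*\delta_{-x}),\qquad D_x(t):=\norm{\mu*T^x_t-\mu}.
\]
Since $\pi P_s=\mu_s*(A_s)_\#\pi$, it follows from \eqref{mehler} that
\begin{equation}\label{identities}
P_t(x,\cdot)*T^x_t=\mu\qquad\textrm{and}\qquad(\mu*T^x_t)P_s=\mu*T^x_{t+s}.
\end{equation}

\subsection{Auxiliary metric}
The first estimate holds for every noise.

\begin{proposition}\label{aux}
For all $x$ and $s,t\ge0$, we have $(1-d_x(t))\,D_x(t+2s)\le2\,\mix(s)$.
\end{proposition}

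\begin{proof}
Put $\eta=1-d_x(t)$. Let $\pi$ be a measure of mass $\eta$ with $0\le\pi\le\mu$, and let $f=\ud\pi/\ud\mu$. For the stationary process and any Borel set $F$,
\[
\pi P_s(F)-\eta\mu(F)=\Cov\big(f(X_0),\mathbf 1_F(X_s)\big).
\]
Every such $\pi$ therefore satisfies
\begin{equation}\label{relax}
\norm{\pi P_s-\eta\mu}\le\mix(s).
\end{equation}
We use this twice. The measure $\pi_1=P_t(x,\cdot)\wedge\mu$ has mass $\eta$ and is dominated by $\mu$. Set $\pi_2=(\pi_1P_s)*T^x_{t+s}$. It has mass $\eta$, and by \eqref{identities},
\[
\pi_2\le P_{t+s}(x,\cdot)*T^x_{t+s}=\mu .
\]
So \eqref{relax} holds for both $\pi_1$ and $\pi_2$. We convolve the measure $\pi_1P_s-\eta\mu$ with $T^x_{t+s}$ and then apply $P_s$. By \eqref{identities} and \eqref{relax} for $\pi_1$, this yields
\[
\norm{\pi_2P_s-\eta\,\mu*T^x_{t+2s}}\le\mix(s).
\]
Together with \eqref{relax} for $\pi_2$, the triangle inequality gives $\eta D_x(t+2s)\le2\mix(s)$.
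\end{proof}

The second estimate is the cancellation mentioned above.

\begin{proposition}\label{cancel}
Under {\bf (S$'$)}, we have $D_x(t)\le d_x(t)\le64M^2D_x(t)$ for all $x$ and $t$.
\end{proposition}

\begin{proof}
In this proof, products and powers of measures are convolutions, and $1$ stands for $\delta_0$. Put
\[
P=P_t(x,\cdot),\qquad T=T^x_t,\qquad U=B_\#T .
\]
By \eqref{identities},
\[
2d_x(t)=\|P(1-T)\|_1,\qquad \varepsilon:=2D_x(t)=\|PT(1-T)\|_1 .
\]
This proves the first inequality. The second is trivial if $D_x(t)\ge(64M^2)^{-1}$. We therefore assume that $32M^2\varepsilon\le1$, and we prove that $\|P(1-T)\|_1\le4\varepsilon$.

The relation $\preceq$ is unaffected by translations and is preserved by linear maps. Since $B$ commutes with $A_t$, hypothesis {\bf (S$'$)} gives
\begin{equation}\label{divides}
(B_\#P)^2\preceq P,\qquad U^3\preceq T\preceq U^M .
\end{equation}
Define probability measures $Z_n$ and numbers $q_n$ by
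\[
Z_0=T,\qquad Z_{n+1}=(B_\#Z_n)^2,\qquad q_n=\|P(1-T)Z_n\|_1 .
\]
Thus $q_0=\varepsilon$. We multiply the identity
\[
1=U^M(2-U^M)+(1-U^M)^2
\]
by $P(1-T)Z_{n+1}$. As $\|2-U^M\|_1\le3$ and $\|1-T\|_1\le2$, we obtain
\[
q_{n+1}\le3\,\|P(1-T)U^M\|_1+2\,\|P(1-U^M)^2Z_{n+1}\|_1 .
\]
The first norm on the right is at most $\varepsilon$, because $T\preceq U^M$. For the second, we use $1-U^M=(1-U)(1+U+\dots+U^{M-1})$ and $(B_\#P)^2\preceq P$ to get
\begin{align*}
\|P(1-U^M)^2Z_{n+1}\|_1&\le M^2\big\|\big((B_\#P)(1-U)(B_\#Z_n)\big)^2\big\|_1\\
&\le M^2\big\|B_\#\big(P(1-T)Z_n\big)\big\|_1^2\le M^2q_n^2 .
\end{align*}
Hence
\[
q_{n+1}\le3\varepsilon+2M^2q_n^2 .
\]
Since $32M^2\varepsilon\le1$, induction shows that $q_n\le4\varepsilon$ for every $n$.

It remains to remove the factor $Z_n$. We have $Z_n=((B^n)_\#T)^{2^n}$, while iterating \eqref{divides} gives $((B^n)_\#T)^{3^n}\preceq T$. Therefore
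\begin{equation}\label{roots}
Z_n^k\preceq T\qquad\textrm{whenever}\quad k\le(3/2)^n .
\end{equation}
On a complete separable metric abelian group, any sequence of convolution factors of a fixed probability measure becomes relatively compact after suitable translations (Theorem III.2.2 in \cite{Pa}). So there are $z_n\in E$ such that $Z_n\delta_{z_n}$ converges weakly along a subsequence, say to $Z$.

By \eqref{roots}, the characteristic functionals satisfy $|\widehat Z|^k\ge|\widehat T|$ for every $k$. Thus $|\widehat Z|=1$ in a neighbourhood of the origin of $E^*$, and every continuous linear functional is $Z$-almost surely constant. As $E$ is separable, $Z$ is a point mass. Translation invariance and lower semicontinuity of the norm now give
\[
\|P(1-T)\|_1=\|P(1-T)Z\|_1\le\sup_nq_n\le4\varepsilon. \qedhere
\]
\end{proof}

\subsection{Proofs of the main results}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
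Propositions \ref{aux} and \ref{cancel} give \eqref{mainineq}. For \eqref{window}, we may assume that its right-hand side is finite. Take $t>t_x(1-\eta)$, $\tau>\trel$ and $s=2\tau\ln(10M/\eta)$. By \eqref{mainineq} and \eqref{arho},
\[
\eta\,d_x(t+2s)\le32eM^2\Big(\frac{\eta}{10M}\Big)^2\le\eta^2 .
\]
So $t_x(\eta)\le t+2s$. Now let $t\downarrow t_x(1-\eta)$ and $\tau\downarrow\trel$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{product}]
Let $0<s\le t_n/3$. Then $d^{(n)}(t_n-s)>1/2\ge d^{(n)}(t_n+s)$. Applying \eqref{mainineq} at $t=t_n-3s$ and at $t=t_n+s$, we find
\[
\max\big\{1-d^{(n)}(t_n-3s),\ d^{(n)}(t_n+3s)\big\}\le256M^2\mix_n(s).
\]
For i), take $s=ct_n$ with $c$ arbitrarily small. For ii), take $s=cw_n$. By \eqref{arho}, the product condition implies the hypothesis of i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume that $\eta:=1-d_x(t)>0$. Let $y$ be any point with $d_y(t)\le d_x(t)$. Put $u=t+2s$ and $h=A_u(x-y)$. Then $T^y_u=T^x_u*\delta_h$, so Proposition \ref{aux} gives
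\begin{align*}
\norm{\mu*\delta_h-\mu}&\le\norm{\mu*\delta_h-\mu*T^x_u*\delta_h}+\norm{\mu*T^y_u-\mu}\\
&=D_x(u)+D_y(u)\le4\mix(s)/\eta .
\end{align*}
Since $P_u(x,\cdot)=P_u(y,\cdot)*\delta_h$, we deduce that
\[
d_x(u)\le d_y(u)+\norm{\mu*\delta_h-\mu}\le d_y(t)+4\mix(s)/\eta .
\]
The infimum of $d_y(t)$ over the admissible $y$ is $d_*(t)$, and \eqref{generalineq} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
The two inequalities were proved above in the required generality. For i), if $d_x(t)<1$ for some $t$, let $s\to\infty$ in \eqref{mainineq}.

For ii), dividing the process by $\sqrt\epsilon$ shows that its distance to equilibrium is $d_x$ with $x=x_0/\sqrt\epsilon$. The time $t_\epsilon=t_x(1/2)$ is finite. For fixed $t$, the norm of $A_tx$ tends to infinity as $\epsilon\to0$. Hence $d_x(t)\to1$ by tightness of $\mu_t$ and $\mu$, and so $t_\epsilon\to\infty$.

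Fix $s>0$. We apply \eqref{generalineq} at $t=t_\epsilon-3s$ and at $t=t_\epsilon+s$. As $d_*(t)\le d_0(t)\to0$ when $t\to\infty$, we get
\[
\limsup_{\epsilon\to0}\big(1-d_x(t_\epsilon-3s)\big)\le8\mix(s),\qquad\limsup_{\epsilon\to0}d_x(t_\epsilon+3s)\le8\mix(s).
\]
Finally, $\mix(s)\to0$ by \eqref{arho} and dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
The construction adapts an idea of Pak, who destroys cut-off by letting a chain jump to equilibrium at a small rate (see \cite{CSC}). An OUL process cannot do this, as its jumps do not depend on its position. We arrange instead that its law quickly becomes a very fine, singular approximation of $\mu$. A single tiny jump with a density then brings it close to equilibrium.

Fix $N\ge2$, and put $m=N^4$, $n=\lceil e^{N^2}\rceil$ and $d=nm$. We regard $\R^d$ as $n$ blocks of dimension $m$, and write $|\cdot|_1$ for the $\ell^1$-norm. Let $Q=\gamma I$. The parameters $\gamma\ge3$ and $b,\delta,h,\sigma\in(0,1]$ will be chosen in the order $b,\gamma,\delta,h,\sigma$.

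Let $\mathbf C$ be a vector of $m$ independent standard Cauchy variables, and let $V_p$ be an independent Gamma variable with shape $p$ and scale one. The law $\pi_p$ of $V_p\mathbf C$ has characteristic function $(1+|z|_1)^{-p}$, so $\pi_p*\pi_{p'}=\pi_{p+p'}$. For $u\in\R^m$, let $[u]_h\in h\mathbb Z^m$ be obtained by rounding each coordinate towards zero. The noise is the sum of four independent processes.
\begin{itemize}
\item[(1)] Each block independently receives, at rate $1$, jumps with law $\pi_1$.
\item[(2)] Each block independently receives, at rate $2N^2$, jumps distributed as $b[U]_h$, where $U$ is uniform on $[-1,1]^m$.
\item[(3)] The whole vector receives, at rate $1/N$, jumps which are uniform on $[-\delta,\delta]^d$.
\item[(4)] The last component is $\sigma$ times a standard Brownian motion in $\R^d$.
\end{itemize}
Property i) and the logarithmic moment condition are clear.

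Accordingly, $\mu$ is the law of an independent sum $W=W_1+W_2+W_3+W_4$. The blocks of $W_1$ are independent, and so are those of $W_2$. Each block of $W_1$ has law $\pi_{1/\gamma}$, because
\[
\int_0^\infty\Big(\frac1{1+e^{-\gamma u}|z|_1}-1\Big)\ud u=-\frac1\gamma\ln(1+|z|_1).
\]
This is the computation behind the Gamma autoregressions of \cite{GL}.

Let $S_r=\sum_ie^{-3u_i}$, where $(u_i)$ is a Poisson process of rate $r$ on $(0,\infty)$. By Campbell's formula, $S_r$ has all exponential moments. Each block of $W_2$ has $\ell^1$-norm at most $bm$ times a copy of $S_{2N^2}$, and $|W_3|_1$ is at most $\delta d$ times a copy of $S_{1/N}$. It follows that, for fixed $N$, the laws of $|W|_1$ form a tight family as the five parameters vary.

\medskip
\noindent\emph{Step 1: choice of $b,\gamma,\delta,h$.}
Let $G$ and $H$ be the first blocks of $W_1$ and $W_2$, and let $Y_2$ be independent of them, with law $\pi_{1/2}$. By Lemma \ref{cauchy}, we can choose $b$ so small that, for all $\gamma$ and $h$,
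\begin{equation}\label{chooseb}
\rho(H,H+Y_2)^2\le1/2 .
\end{equation}
By tightness, we next choose $\gamma$ so large that, for all $\delta,h,\sigma$,
\begin{equation}\label{choosegamma}
\E\big[1\wedge(b^{-1}e^{-\gamma}|W|_1)\big]\le1/N .
\end{equation}
By Lemma \ref{cauchy} again, we choose $\delta$ so small that
\begin{equation}\label{choosedelta}
\rho(W_3,W_3+W_1)^2\le1/2 .
\end{equation}
Finally we choose $h$ such that
\begin{equation}\label{chooseh}
h\,d\,\delta^{-1}e^{\gamma N^2}\le1/N .
\end{equation}

\medskip
\noindent\emph{Step 2: the spectral gap.}
A jump $Y$ of type (1), independent of $(G,H)$, can be written as $Y_1+Y_2+Y_3$, with independent terms of laws $\pi_{1/\gamma}$, $\pi_{1/2}$ and $\pi_{1/2-1/\gamma}$. Since $Y_1$ is an independent copy of $G$, Lemma \ref{maxcor} iii) gives $\rho(G,G+Y_1)^2\le1/2$. Together with \eqref{chooseb} and parts i) and ii) of that lemma, this yields
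\[
\rho(G+H,G+H+Y)^2\le1/2 .
\]
By part iv), every bounded function $f$ on $\R^m$ satisfies
\[
\Var f(G+H)\le2\,\E\big[(f(G+H+Y)-f(G+H))^2\big].
\]
For a random vector $Z$ and a bounded function $f$ on $\R^d$, put
\[
J(f,Z)=\int\E\big[(f(Z+y)-f(Z))^2\big]\nu(\ud y).
\]
The Efron-Stein inequality over the independent blocks gives
\[
\Var f(W_1+W_2)\le2J(f,W_1+W_2).
\]
Let $W'=W_1+W_2+W_3$. By \eqref{choosedelta} and Lemma \ref{maxcor} i), we have $\rho(W_3,W')^2\le1/2$. Conditioning on $W_3$, we obtain
\[
\Var f(W')=\E\big[\Var(f(W')\mid W_3)\big]+\Var\big(\E[f(W')\mid W_3]\big)\le2J(f,W')+\tfrac12\Var f(W').
\]
Hence $\Var f(W')\le4J(f,W')$. The vector $W_4$ is Gaussian with covariance $\frac{\sigma^2}{2\gamma}I$. By the Efron-Stein inequality for the pair $(W',W_4)$ and the Gaussian Poincar\'e inequality,
\[
\Var f(W)\le4J(f,W)+\frac{\sigma^2}{2\gamma}\E\big[|\nabla f(W)|^2\big]\qquad\textrm{for }f\in\mathcal C_b^2 .
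\]
Thus $\lambda\ge1/8$, for every $\sigma$.

\medskip
\noindent\emph{Step 3: upper bound.}
Let $X_0=0$ and $2\le t\le N^2$. If $W$ is independent of $X_t$, then $X_t+e^{-\gamma t}W$ has law $\mu$. Let $\Omega_0$ be the event that a jump of type (3) occurs in $[0,t]$ and that every block receives a jump of type (2) in $[t-1,t]$. Then
\[
\mathbb P(\Omega_0^c)\le e^{-t/N}+ne^{-2N^2}\le e^{-t/N}+1/N .
\]
We condition on the times, types and blocks of all the jumps. On $\Omega_0$, we select one jump of type (3) and the last jump of type (2) in each block. Then $X_t$ is the sum of
\[
Z=\delta e^{-\gamma u_0}U_0+\big(be^{-\gamma u_j}[U_j]_h\big)_{1\le j\le n}
\]
and an independent vector. Here $u_0\le t$ and $u_1,\dots,u_n\le1$ are the ages of the selected jumps. The vectors $U_j$ are independent, $U_0$ is uniform on $[-1,1]^d$, and the others are uniform on $[-1,1]^m$. Define $\widetilde Z$ in the same way, with $U_j$ in place of $[U_j]_h$.

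Translating the uniform law on a cube $[-1,1]^k$ by $v$ changes it by at most $|v|_1$ in total variation. Given $U_1,\dots,U_n$, the vectors $Z$ and $\widetilde Z$ differ by a constant of $\ell^1$-norm at most $hd$. Using the randomness of $U_0$ and \eqref{chooseh}, we see that their laws are within distance $1/N$.

Similarly, given $U_0$ and using the randomness of $U_1,\dots,U_n$, the laws of $\widetilde Z$ and $\widetilde Z+v$ are within distance $1\wedge(b^{-1}e^{\gamma}|v|_1)$. So the laws of $Z$ and $Z+v$ are within distance $2/N+1\wedge(b^{-1}e^{\gamma}|v|_1)$. We take $v=e^{-\gamma t}W$ and average. Since $t\ge2$, \eqref{choosegamma} gives
\begin{equation}\label{upper}
d_0(t)\le e^{-t/N}+4/N\qquad\textrm{for }2\le t\le N^2,
\end{equation}
again for every $\sigma$.

\medskip
\noindent\emph{Step 4: lower bound and choice of $\sigma$.}
Suppose first that $\sigma=0$. Let $\mathcal N\subset\R^m$ be the union of all subspaces spanned by fewer than $m$ vectors of $\mathbb Z^m$. It is a countable union of proper subspaces, and so it is Lebesgue null. Since $W_1$ has a density, almost surely no block of $W$ lies in $\mathcal N$.

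Let $t\le N^2/4$. A given block receives on average at most $m/2$ jumps of type (2) in $[0,t]$. By Markov's inequality, with probability at least $e^{-t}/2$ it receives fewer than $m$ of them and no jump of type (1). The probability that this happens for none of the blocks is at most
\[
\exp(-ne^{-t}/2)\le\exp\big(-e^{3N^2/4}/2\big)\le1/N .
\]
Independently, there is no jump of type (3) in $[0,t]$ with probability $e^{-t/N}$. So some block of $X_t$ lies in $\mathcal N$ with probability at least $e^{-t/N}-1/N$, and $d_0(t)$ is at least this number.

As $\sigma\to0$, the laws $\mu_t$ and $\mu$ converge weakly to their values at $\sigma=0$. By lower semicontinuity, we can fix $\sigma>0$ such that
\begin{equation}\label{lower}
d_0(t)\ge e^{-t/N}-2/N\qquad\textrm{for all integers }0\le t\le N^2/4 .
\end{equation}
Since $d_0$ is non-increasing, \eqref{upper} and \eqref{lower} prove iii). \qed

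\subsection{Proof of Theorem \ref{meanfield}}
Put $\kappa=\gamma+\theta$ and $\mathbf 1=(1,\dots,1)$. Below, $c$ and $C$ depend only on $\alpha,\gamma,\theta$, and may change from line to line.

\medskip
\noindent\emph{Part i).}
Let $Y$ be the stationary solution of $\ud Y_t=-\kappa Y_t\,\ud t+\ud\xi_t$, and let $k=\lfloor e^{\alpha\kappa s}\rfloor$. By stability, $Y_s-e^{-\kappa s}Y_0$ has the law of a sum of $k-1$ independent copies of $e^{-\kappa s}Y_0$ and one more independent vector. Lemma \ref{maxcor} gives
\begin{equation}\label{rhoY}
\rho(Y_0,Y_s)^2\le1/k\le2e^{-\alpha\kappa s}.
\end{equation}
If $\langle\mathbf 1,\xi\rangle$ vanishes, the stationary solution $X$ of \eqref{mf} equals $Y$, and the bound on $\mix$ follows.

Otherwise, let $\ell$ be the positive multiple of $\langle\mathbf 1,\cdot\rangle$ for which $\nu(|\ell|>r)=r^{-\alpha}$, and put $R_t=\ell(X_t)$. Then $\ud R_t=-\gamma R_t\,\ud t+\ell(\ud\xi_t)$, and the stationary law of $R$ is a symmetric stable law depending only on $\alpha$ and $\gamma$. Moreover $X-\bar X\mathbf 1=Y-\bar Y\mathbf 1$. So $X_t$ is a function of the Markov process $(Y_t,R_t)$, and it suffices to bound the strong mixing coefficient of the latter.

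For $s\ge1$, let $\Theta_s$ be the law of
\[
\Big(\int_0^se^{-\kappa u}\ud\xi_u,\ \int_0^se^{-\gamma u}\ell(\ud\xi_u)\Big).
\]
We claim that
\begin{equation}\label{shift}
\norm{\Theta_s*\delta_{(0,w)}-\Theta_s}\le C|w|^{1/2}\qquad\textrm{for all }w\in\R .
\end{equation}
To see this, label a jump $y$ at time $u$ by $(u,z)$, where $z=e^{-\kappa u}y$. The labels form a Poisson process with intensity $e^{-\alpha\kappa u}\ud u\,\nu(\ud z)$, and the point $(u,z)$ contributes $(z,e^{\theta u}\ell(z))$ to the vector above. The number of points with $u\le1$ and $|\ell(z)|>r$ is Poisson with mean $cr^{-\alpha}$. Given their number, we may list them as independent and identically distributed points, each having independent coordinates $u$ and $z$.

If there is such a point, we condition on everything except the coordinate $u$ of the first one in the list. The variable $e^{\theta u}$ has a density of bounded variation which depends only on $\alpha,\gamma,\theta$. The left-hand side of \eqref{shift} is therefore at most $\exp(-cr^{-\alpha})+C|w|/r$. The choice $r=|w|^{1/2}$ proves the claim.

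Let $f,g:\R^{n+1}\to[0,1]$, and put $g_s(y,w)=\E[g(Y_s,R_s)\mid Y_0=y,R_0=w]$. By \eqref{shift},
\[
|g_s(y,w)-g_s(y,0)|\le1\wedge\big(C|e^{-\gamma s}w|^{1/2}\big)\le Ce^{-\alpha\gamma s/4}|w|^{\alpha/4}.
\]
Also, given $Y_0$, the variables $R_0$ and $Y_s$ are independent. Hence
\begin{align*}
\big|\Cov\big(f(Y_0,R_0),g(Y_{2s},R_{2s})\big)\big|&=\big|\Cov\big(f(Y_0,R_0),g_s(Y_s,R_s)\big)\big|\\
&\le\tfrac14\rho(Y_0,Y_s)+Ce^{-\alpha\gamma s/4}\,\E\big[|R_0|^{\alpha/4}\big].
\end{align*}
With \eqref{rhoY}, this gives $\mix(s)\le Ce^{-cs}$. The bound on the window follows from \eqref{mainineq} with $M=3$.

\medskip
\noindent\emph{Part ii).}
Now $\nu$ is carried by the coordinate axes $\R e_i$, and
\[
A_ue_i=e^{-\kappa u}\big(e_i+n^{-1}(e^{\theta u}-1)\mathbf 1\big).
\]
Fix $t>0$. By \eqref{triplet}, the L\'evy measure $\nu_t$ of $\mu_t$ is carried by the closed set
\[
K=\bigcup_{i\le n,\ 0\le u\le t}\R A_ue_i .
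\]
The point $A_{t+1}e_1$ lies outside $K$, and in the support of the L\'evy measure $\nu_\infty$ of $\mu$. Choose a continuous $f$, with compact support disjoint from $K$, which does not vanish at that point.

If $Z$ is a symmetric $\alpha$-stable vector and $F$ is bounded, continuous and zero near the origin, then $r^\alpha\E[F(Z/r)]$ converges, as $r\to\infty$, to the integral of $F$ against the L\'evy measure of $Z$ (Corollary 8.9 in \cite{Sa}). We apply this to $Z=(A_tX_0,X_t)$, with $X$ stationary. Its L\'evy measure is the sum of $\delta_0\otimes\nu_t$ and a measure on the diagonal. We find
\[
r^\alpha\,\E\big[(f(X_t/r)-f(A_tX_0/r))^2\big]\to\int f^2\ud\nu_t=0,\qquad r^\alpha\Var f(X_t/r)\to\int f^2\ud\nu_\infty>0 .
\]
By Lemma \ref{maxcor} iv), $\rho(t)=1$.

It remains to estimate $t_n=t_x(1/2)$. The law $\mu_1$ has a density, and $T^x_t\to\delta_0$ weakly as $t\to\infty$. For $t\ge1$ we have $d_x(t)\le\norm{\mu_1-\mu_1*T^x_t}$, which tends to zero by continuity of translations in $L^1$. So $t_n$ is finite.

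The differences $X^{2i}-X^{2i-1}$, $i\le n/2$, are independent under both $P_t(x,\cdot)$ and $\mu$. At a suitable frequency, the characteristic function of each has modulus $\exp(-1+e^{-\alpha\kappa t})$ under the first law, and $e^{-1}$ under the second. The two laws of each difference are thus at total variation distance at least $v=e^{-\alpha\kappa t}/(2e)$. Their Hellinger affinity is at most $(1-v^2)^{1/2}\le e^{-v^2/2}$. Affinities multiply over products and dominate one minus the total variation distance. Therefore
\[
1-d_x(t)\le\exp\big(-\lfloor n/2\rfloor e^{-2\alpha\kappa t}/(8e^2)\big)\qquad\textrm{for every }x .
\]
This gives $t_n\ge(2\alpha\kappa)^{-1}\ln n-C$. Part i) and Corollary \ref{product} ii) complete the proof. \qed

\appendix
\section{Tools}
The maximal correlation is symmetric. It is also the least $\rho\ge0$ such that
\[
\Var\big(\E[f(U)\mid V]\big)\le\rho^2\Var f(U)
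\]
for all square integrable $f(U)$. The following facts are classical.

\begin{lemma}\label{maxcor}
\begin{itemize}
\item[i)] $\rho(U,V)$ does not increase if $U$ is replaced by a function of $U$, or if $V$ is replaced by a function of $V$ and of a variable independent of $(U,V)$.
\item[ii)] If the pairs $(U_1,V_1)$ and $(U_2,V_2)$ are independent, then
\[
\rho\big((U_1,U_2),(V_1,V_2)\big)=\max\{\rho(U_1,V_1),\rho(U_2,V_2)\}.
\]
\item[iii)] If $U_1,\dots,U_k$ are independent random vectors with the same law, then $\rho(U_1,U_1+\dots+U_k)^2\le1/k$.
\item[iv)] For square integrable $f(U)$ and $g(V)$,
\[
\E\big[(g(V)-f(U))^2\big]\ge\big(1-\rho(U,V)^2\big)\Var f(U).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part i) follows from Jensen's inequality, and part ii) is Witsenhausen's theorem \cite{Wi}. Part iii) is a case of the inequality of Dembo, Kagan and Shepp \cite{DKS}. Indeed, let $F$ be a centred function of the sum. The variables $\E[F\mid U_i]$ are its projections on $k$ mutually orthogonal subspaces, and they have equal norms, so Bessel's inequality applies. In iv), the left-hand side is at least $\Var f(U)-\Var(\E[f(U)\mid V])$.
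\end{proof}

\begin{lemma}\label{cauchy}
Let $\mathbf C$ be a vector of independent standard Cauchy variables, and $\Lambda$ a random diagonal matrix with positive diagonal entries. Let $Z$ be a random vector with $|Z|_1\le\varepsilon S$, where $\varphi(u):=\E[e^{uS}]$ is finite for all $u$. Suppose that $\mathbf C$, $\Lambda$ and $Z$ are independent. Then
\[
\rho(Z,Z+\Lambda\mathbf C)^2\le\E\Big[1\wedge\big(\varphi(\varepsilon\|\Lambda^{-1}\|)^2-1\big)\Big].
\]
The right-hand side depends only on $\varepsilon$ and the laws of $S$ and $\Lambda$, and it tends to zero with $\varepsilon$.
\end{lemma}

\begin{proof}
Assume first that $\Lambda$ is deterministic, and put $L=\|\Lambda^{-1}\|$. The logarithm of the standard Cauchy density is $1$-Lipschitz. So the density $p$ of $\Lambda\mathbf C$ satisfies
\[
p(y-z)\le e^{L|z-z'|_1}p(y-z').
\]
Let $\bar p(y)=\E[p(y-Z)]$, and let $f(Z)$ be centred with variance one. Then
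\[
\E[f(Z)\mid Z+\Lambda\mathbf C=y]=\E\big[f(Z)\big(p(y-Z)-\bar p(y)\big)\big]\big/\bar p(y).
\]
Let $Z'$ be an independent copy of $Z$. By Jensen's inequality, $1/\bar p(y)\le\E[1/p(y-Z')]$. Together with the Cauchy-Schwarz inequality, this gives
\[
\E\big[\E[f(Z)\mid Z+\Lambda\mathbf C]^2\big]\le\E\int\frac{p(y-Z)^2}{\bar p(y)}\,\ud y-1\le\E\big[e^{L|Z-Z'|_1}\big]-1\le\varphi(\varepsilon L)^2-1 .
\]
The left-hand side is also at most one. For random $\Lambda$, conditioning in addition on $\Lambda$ can only increase the left-hand side, and we average the preceding bound. The last assertion follows by dominated convergence.
\end{proof}

\end{document}
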